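\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}[1]{\operatorname{Prob}\left[#1\right]}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Singular $0/1$-matrices and random hyperplanes of the cube,\\
uniformly in the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Over a field of characteristic $p\ne2$, let $P_p(d)$ be the singularity
probability of a random $d\times d$ $0/1$-matrix, and let $E_p(d)$ be the mean
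number of cube vertices on a hyperplane spanned by random $0/1$-vectors. Voigt
and Ziegler related the leading terms of these quantities in characteristic
zero. We determine $E_p(d)$ and $2^dP_p(d)$ up to an additive error
$O(\log d)$, uniformly over characteristic zero and all odd primes $p$, however
large $p$ is compared with $d$. The error is $o(1)$ if $p\le 2^d/d^{C}$.
\end{abstract}

\section{Introduction}

Randomly chosen vertices of the $d$-cube can fail to be in general position in
two ways: they can be dependent, or their span can contain further vertices.
Both phenomena make sense over any field, and they depend only on its
characteristic $p$. We write $p=\infty$ for characteristic zero, with
$1/\infty=0$. We exclude $p=2$, where the cube is the whole space.
\begin{itemize}
\item How large is the probability $P_p(d)$ that a uniformly random
$M\in\{0,1\}^{d\times d}$ is singular in characteristic $p$?
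\item Let $G$ be a uniformly random linearly independent set of $d-1$ vectors
from $\{0,1\}^d$, and let $v(G)$ count the $0/1$-vectors in its span. How large
is $E_p(d):=\Ex\, v(G)$?
\end{itemize}
Voigt and Ziegler \cite{VZ} proved that in characteristic zero
\begin{equation}\label{eq:VZ}
P_\infty(d)=\Bigl(\frac{E_\infty(d)}{2^d}+\frac{d^2}{2^{d+1}}\Bigr)(1+o(1)).
\end{equation}
Neither side was known at the time. After work of Koml\'os \cite{Kom}, Kahn,
Koml\'os \& Szemer\'edi \cite{KKS}, Tao \& Vu \cite{TV} and Bourgain, Vu \& Wood
\cite{BVW}, Tikhomirov \cite{Tik} obtained $P_\infty(d)=(\frac12+o(1))^d$.
Recently Hu, Song \& Wu \cite{HSW} proved that
$2^dP_\infty(d)=d^2+O_\gamma(d^{1+\gamma})$ for every $\gamma>0$. By
\eqref{eq:VZ} this gives $E_\infty(d)\sim d^2/2$.

In positive characteristic put $\eta_p:=\prod_{i\ge1}(1-p^{-i})$, and let
$\eta_\infty:=1$. For fixed $p$ one has $P_p(d)\to1-\eta_p$; see \cite{CRR,KK}.
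Maples \cite{Map} (see also \cite{NP,Eb}) proved
$P_p(d)=1-\eta_p+O(e^{-cd})$ uniformly in $p$, for a small constant $c>0$. This
leaves an exponentially large uncertainty in $E_p(d)$, and for $p>e^{cd}$ it does
not give the order of magnitude of either quantity.

We evaluate both quantities for all characteristics at once.

\begin{theorem}\label{th1}
Let $d\ge2$, and let $p$ be an odd prime or $\infty$. Then, with absolute implied
constants,
\begin{align*}
E_p(d)&=\frac{2^d}{p}+\Bigl(1-\frac1p\Bigr)
 \left(d+\Bigl(1-\frac2p\Bigr)\binom{d+1}{2}\right)+O(\log d),\\
P_p(d)&=1-\eta_p+\frac{\eta_p\,d(d+1)+O(\log d)}{2^d}.
\end{align*}
Moreover, for every $A$ there is a $C$ such that for $p\le 2^dd^{-C}$ both terms
$O(\log d)$ can be replaced by $O_A(d^{-A})$.
\end{theorem}

The first formula has three sources. A typical hyperplane contains $2^d/p$
vertices. The origin and the $d-1$ spanning vectors are on the hyperplane for
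free. Finally, the hyperplane is occasionally one of the $\binom{d+1}2$
hyperplanes $x_i=0$ or $x_i=x_j$, which contain half of the cube. The transition
to the behaviour of characteristic zero thus takes place at $p\asymp2^d/d^2$.

The case $p=\infty$ contains \eqref{eq:VZ} and sharpens the estimate of
\cite{HSW} for $0/1$-matrices. Subtracting it from the general case gives
information on the integer $\det M$.

\begin{corollary}
We have $E_\infty(d)=\frac12d(d+3)+O(\log d)$ and $2^dP_\infty(d)=d^2+d+O(\log d)$.
Uniformly over all odd primes $p$,
\[
\Prob{\,p \text{ divides } \det M \ \middle|\ \det M\ne0\,}
=1-\eta_p+O(2^{-d}\log d).
\]
\end{corollary}

For large $p$ we also find that the number of additional vertices is bounded in
probability.

\begin{theorem}\label{th2}
If $2^d\le p\le\infty$ and $t\ge1$, then $\Prob{v(G)\ge d+t}=O(1/t+0.95^d)$.
\end{theorem}

We expect that $O(\log d)$ in Theorem~\ref{th1} can be replaced by $o(1)$ for all
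$p$. We prove this only in the range stated there.

The proof has two parts. First we show that a hyperplane through $d-3$ random
vertices almost never has a very atypical number of vertices, unless it contains
half of the cube. Here we follow Tikhomirov's inversion of randomness \cite{Tik}
and, as Hu, Song \& Wu \cite{HSW} do over the reals, take high moments over the
normal vector. We work on a torus, which makes the argument independent of $p$,
and we allow ourselves to lose a large power of $d$. Then we treat the last three
vectors as points of a projective plane. For large $p$ the lost power is recovered
from the Szemer\'edi--Trotter theorem in positive characteristic, due to Lewko
\cite{Lew} and Miao \& Xie \cite{MX}. For smaller $p$ we replace uniform vectors
by cube vertices one at a time, and estimate the third differences of the
resulting probabilities.

Section~\ref{sec:LO} contains the first part, and Section~\ref{sec:ST} the count
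of collinear triples. The theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:end} deals with subspaces of higher codimension.
\medskip

{\bf Some definitions.}\\
We put $n=d+1$ and assume that $n$ is large. A \emph{sign vector} is an element of
$\{\pm1\}^n$. We write $\mu$ for the uniform measure on sign vectors, $X$ for a
sample from $\mu$, and $\nu$ for the uniform measure on $\F_p^n$. Random vectors
are always sampled independently. Hyperplanes pass through the origin. The
$n(n-1)$ hyperplanes $x_i=\pm x_j$ are called \emph{fat}. For $y$ in
$\T=\mathbb R/\Z$, the distance to $0$ is $\|y\|$. Volume on $\T^n$ means Haar
probability measure. Implied constants never depend on~$p$.

\section{Littlewood--Offord estimates}\label{sec:LO}

We shall often use Odlyzko's observation \cite{Odl} that an affine subspace of
dimension $s$ contains at most $2^s$ sign vectors, since its points are determined
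by $s$ suitable coordinates. Our first lemma is a rough substitute for the
subspace counts of \cite{HSW}.

\begin{lemma}\label{lem:rank}
Let $0\le r<k\le n/200$. Then $k$ random sign vectors in $\Q^n$ have rank $k-r$
with probability at most $n^{15k}2^{-rn}$.
\end{lemma}

\begin{proof}
Put $m=k-r$ and let $M$ be a random $m\times n$ sign matrix. If $M$ has rank $m$,
let $F=\{c\in\Q^m: c^tM\in\{\pm1\}^n\}$. Otherwise let $F=\emptyset$. Choosing a
basis among the $k$ vectors, we see that the probability in question is at most
$2^k2^{-rn}\,\Ex|F|^k$.

For each $s\ge100$ fix a partition of $\{1,\dots,s\}$ into four parts of size at
least $s/5$, and put $j=\lceil s/10\rceil$. An \emph{$s$-frame} consists of
linearly independent vectors $c_1,\dots,c_s\in\Q^m$ and $j$ linear combinations of
them, whose $j\times s$ coefficient matrix $\Lambda$ has rank $j$ on each of the
four parts.

We first bound the probability that $F$ contains an $s$-frame. Given a frame, let
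$\Lambda_1,\dots,\Lambda_s$ be the columns of $\Lambda$, multiplied by a common
denominator. For uniform $y\in\{\pm1\}^s$ and any $z$,
\[
\Prob{\Lambda y=z}\le\int_{\T^j}\prod_{i}|\cos 2\pi\ip{\Lambda_i}{\xi}|\,d\xi
\le(3/8)^j .
\]
For the last step (cf.\ \cite{Hal,FJZ}) keep four disjoint nonsingular $j\times j$
blocks, apply H\"older's inequality, and use that a nonsingular integer matrix
preserves Haar measure and that $\int_\T\cos^42\pi\xi\,d\xi=3/8$. So at most
$2^s(3/4)^j$ vectors $y$ have $\Lambda y\in\{\pm1\}^j$. For a random column $Y$
of $M$, the vector $(\ip{c_i}{Y})_{i\le s}$ takes each value with probability at
most $2^{-s}$. Hence all vectors of the frame have product $\pm1$ with $Y$ with
probability at most $(3/4)^j$.

Now choose $m$ columns of $M$, expose them, and suppose that they are linearly
independent. This leaves $2^m$ candidates for the elements of $F$, and so at most
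$2^{2sm}$ frames. Therefore
\[
\Prob{F\text{ contains an $s$-frame}}\le2^n2^{2sm}(3/4)^{s(n-m)/10}\le2^{-sn/50}.
\]

If $F\neq\emptyset$, choose a subspace $U\ne0$ maximizing $|U\cap F|/(\dim U)^{14}$,
and put $s=\dim U$. Then $U\cap F$ spans $U$, and
$|F|\le n^{14}|U\cap F|\le n^{14}2^s$. Since $0.9^{14}<1/4$, four subspaces of
dimension at most $0.9s$ cannot cover $U\cap F$. If $s\ge100$, this yields an
$s$-frame in $F$. Indeed, take a basis $c_1,\dots,c_s$ of $U$ from $F$ and pick the
$j$ further vectors one by one from $U\cap F$. For each of the four parts, the new
vector has to avoid the span of the earlier picks and the $c_i$ outside that part.
This span has dimension at most $0.8s+j-1\le0.9s$. Consequently
\[
\Ex|F|^k\le n^{14k}\Bigl(2^{100k}+\sum_{s\ge100}2^{sk-sn/50}\Bigr)\le 2^{-k}n^{15k}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $h$ be a trigonometric polynomial on $\T$ with $\|h\|_1\le2$,
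$\|h\|_\infty\le b$ and $|\hat h(t)|\le\kappa\le1$ for all $t$. If
$x_1,\dots,x_k\in\Z^n$ have rank $k-r$, then
\[
\Bigl|\int_{\T^n}\prod_{i=1}^kh(\ip{x_i}{\theta})\,d\theta\Bigr|
\le2^k\,b^r\kappa^{\max(k-2r,0)}.
\]
\end{lemma}

\begin{proof}
Choose $Z\subseteq\{1,\dots,k\}$ maximizing $|Z|-2\rk Z$, where $\rk Z$ is the
dimension of the real span $W$ of the $x_i$, $i\in Z$. Consider the other
$k'=k-|Z|$ vectors modulo $W$, and let their rank be $k'-r'$. By maximality, every
subfamily of them has size at most twice its rank. By the Rado--Horn theorem
\cite{Horn} such a family is a union of two independent sets, and hence of two
bases. The complements $D_1,D_2$ of these bases are disjoint and have size $r'$.

Average the integrand over a coset of the subtorus that is the image of $W^\perp$.
The factors with $i\in Z$ are constant on the coset. The average of the product of
the others is bounded in modulus by $\sum_t\prod_{i\notin Z}|\hat h(t_i)|$, where
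$t$ runs over the integer vectors with $\sum_{i\notin Z}t_ix_i\in W$. Such a $t$ is
determined by its restriction to $D_1$, and also by its restriction to $D_2$. By
Cauchy--Schwarz and Parseval, the sum is at most
\[
\kappa^{k'-2r'}\|h\|_2^{2r'}\le\kappa^{k'-2r'}(2b)^{r'}.
\]
Using $\|h\|_1$ on a basis of $Z$ and $\|h\|_\infty$ on its other $r-r'$ elements
gives $\int\prod_{i\in Z}|h(\ip{x_i}\theta)|\,d\theta\le2^{\rk Z}b^{r-r'}$.
Finally, $k'-2r'\ge0$ and $k'-2r'=k-2r+(|Z|-2\rk Z)\ge k-2r$.
\end{proof}

For integers $T\ge1$ consider the Fej\'er kernel and its average over the cube,
\[
K_T(y)=\sum_{|t|<T}\Bigl(1-\frac{|t|}T\Bigr)e^{2\pi ity}
=\frac{\sin^2\pi Ty}{T\sin^2\pi y},\qquad
R_T(\theta)=\Ex K_T(\ip X\theta)\quad(\theta\in\T^n).
\]
Then $0\le K_T\le K_T(0)=T$ and $\int K_T=1$. For $0\neq a\in\F_p^n$ we get
\begin{equation}\label{eq:atom}
R_T(a/p)\ge T\mu(a^\perp),\qquad R_p(a/p)=p\,\mu(a^\perp).
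\end{equation}
With $\omega_T(y)=(1+T^2\|y\|^2)^{-1}$, the two formulas for $K_T$ give
\begin{equation}\label{eq:fejer}
|K_{T+1}-K_T|\le1,\qquad |K_T'|=O(T^2\omega_T),\qquad
T^2\omega_T=O(K_1+\dots+K_T).
\end{equation}
The last bound holds because $\sum_{t\le T}\sin^2\pi ty$ is at least a constant
times $T\min(1,T^2\|y\|^2)$.

Fix a set $I$ of $\lfloor n/10\rfloor$ coordinates, let $J$ be its complement, and
put
\[
|\theta|_J=\Bigl(\sum_{j\in J}\|2\theta_j\|^2\Bigr)^{1/2}.
\]
This satisfies the triangle inequality, and
$\prod_{j\in J}|\cos2\pi\theta_j|\le\exp(-|\theta|_J^2)$.

\begin{lemma}\label{lem:volume}
For every $B\ge1$ there is a $C$ such that for large $n$ and $T\le2^nn^{-C}$ the set
\[
\bigl\{\theta\in\T^n:\ |t\theta|_J\ge\tfrac12\log n\ \text{ for }0<t<T,\quad
|R_T(\theta)-1|\ge n^{-B}\bigr\}
\]
has volume at most $n^{-Bn}$.
\end{lemma}

\begin{proof}
Let $k$ be the largest even integer not exceeding $|I|/200$, let $\gamma$ be a
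constant that is large in terms of $B$, and put $C=3\gamma$. For given $\theta_J$
define
\[
g(y)=\Ex K_T(y+\ip{X_J}{\theta_J}),\qquad h=g-1 .
\]
Then $\|h\|_1\le2$, $\hat h(0)=0$ and $R_T(\theta)-1=\Ex h(\ip{X_I}{\theta_I})$.

Expand $g(y)^k$ as an average over $k$ sign vectors. A tuple of rank $k-r$
contributes at most $T^r$ to the integral over $\theta_J$. By
Lemma~\ref{lem:rank},
\[
\int g(y)^k\,d\theta_J\le k\,n^{15k}\max(1,T2^{-|J|})^k
\le k\,n^{15k}\bigl(2^{|I|}n^{-3\gamma}\bigr)^k .
\]
As $g^k$ is a nonnegative trigonometric polynomial of degree less than $kT$, we have
$\|g\|_\infty^k\le2kT\int g^k\,dy$. So by Markov's inequality
$\|h\|_\infty\le b:=2^{|I|}n^{-2\gamma}$, except for a set of $\theta_J$ of volume at
most $2k^22^nn^{(15-\gamma)k}$.

Fix $\theta_J$ outside this set, with $|t\theta|_J\ge\frac12\log n$ for $0<t<T$.
Then $|\hat h|\le e^{-(\log n)^2/4}\le n^{-\gamma}$. Lemmas~\ref{lem:rank}
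and~\ref{lem:mixed} give
\[
\int(R_T(\theta)-1)^k\,d\theta_I
\le\sum_{r<k}n^{15k}2^{-r|I|}\,2^kb^rn^{-\gamma\max(k-2r,0)}
\le k2^kn^{(15-\gamma)k}.
\]
The volume to be estimated is thus at most
$2k^22^nn^{(15-\gamma)k}+k2^kn^{(15+B-\gamma)k}$. Since $k\ge n/2001$, this is at
most $n^{-Bn}$.
\end{proof}

We now pass to $\F_p$, for an odd prime $p$. Fix an integer $A\ge1$, take $C$ from
Lemma~\ref{lem:volume} with $B=A+3$, and put
\[
\tau=n^{-A},\qquad T^*=\min\bigl(p,\lfloor2^nn^{-C}\rfloor\bigr).
\]
From now on constants may depend on $A$. A hyperplane $H\subset\F_p^n$ is
\emph{tame} if $\mu(H)\le2/T^*$ and, in case $T^*=p$, also $|p\mu(H)-1|\le\tau$. A
subspace is \emph{exceptional} if it lies in two fat hyperplanes, or in a hyperplane
that is neither fat nor tame.

\begin{proposition}\label{prop:tame}
Each of the following events has probability $O(0.38^n)$.
\begin{itemize}
\item[\rm(a)] The span of $n-3$ random sign vectors is exceptional.
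\item[\rm(b)] For $T^*=p$ and given $0\le m\le n-3$: a family of $m$ random sign
vectors and $n-3-m$ uniform vectors of $\F_p^n$ is linearly independent, and its span
is exceptional.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a) put $m=n-3$. Let $V$ be the span of all $n-3$ vectors, and let $M$ be the
matrix whose rows are the $m$ sign vectors.

\emph{Step 1: normals of small support.}
A hyperplane $a^\perp$ that is not fat has $\mu(a^\perp)\le3/8$. Indeed, if $a$ has at
most two nonzero entries, then $\mu(a^\perp)=0$. If $a_1a_2a_3\ne0$, fix the other
signs. No two solutions in $\{\pm1\}^3$ are adjacent, so four solutions would form a
parity class. This would force $a_1+a_2=a_1+a_3=a_2+a_3=0$, which is impossible for
odd $p$. Also $\nu(a^\perp)\le1/3$.

Suppose that a nonzero $a\in V^\perp$ has inclusion-minimal support, of size $s$. Then
$a$ is determined up to a scalar by its support and $s-1$ of the random vectors. So the
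probability that such an $a$ exists with $s\le n^{0.9}$ and $a^\perp$ not fat is at most
\[
\sum_{s\le n^{0.9}}n^{2s}(3/8)^{n-3-s}=O(0.38^n).
\]
Two fat hyperplanes contain $V$ with probability $O(n^44^{-n})$. Every $a\in V^\perp$ is
a linear combination of vectors of minimal support, each supported inside the support
of $a$. So outside these two events, every nonzero $a\in V^\perp$ with at most $n^{0.9}$
nonzero entries defines a fat hyperplane.

It remains to show that the other normals define tame hyperplanes. Running the argument
for two disjoint choices of $I$, we need only consider normals with at least $n^{0.9}/2$
nonzero entries in $J$. We discard the event $\|M\|_{\rm op}^2>C_1n$, which has
probability at most $4^{-n}$ for a suitable absolute constant $C_1$
\cite[Theorem~4.4.5]{Ver}. In case (b) we also discard the outcomes with linearly
dependent vectors.

\emph{Step 2: from volume to probability.}
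Call $\theta$ \emph{$T$-regular} if $R_t(\theta)\le3$ for all $t\le T$. By
\eqref{eq:fejer} this implies
\begin{equation}\label{eq:regular}
\Ex\,\omega_T(\ip X\theta)=O(1/T).
\end{equation}
Let $T\le T^*$, let $\mathcal A$ be a set of $T$-regular points, and let $S\ge\sqrt n$ be
an integer. Partition $\T^n$ into cubes of side $1/(ST)$, and let $\sigma$ be the total
volume of the cubes meeting $\mathcal A$. We claim that, apart from the discarded
outcomes,
\begin{equation}\label{eq:transfer}
\Prob{a/p\in\mathcal A\text{ for some nonzero }a\in V^\perp}\le e^{O(n)}S^n\sigma .
\end{equation}
There are $(ST)^n\sigma$ such cubes, so it suffices to prove the bound $e^{O(n)}T^{-n}$
for each of them. Fix a point $\theta\in\mathcal A$ in the cube. If the cube contains
$a/p$ with $Ma\equiv0\pmod p$, then $M\theta\equiv Mz\pmod 1$ for some real vector $z$ of
length at most $1/T$. The rows $X_i$ of $M$ then satisfy
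$T^2\sum_i\|\ip{X_i}\theta\|^2\le C_1n$. By Markov's inequality and \eqref{eq:regular},
this has probability at most
\[
e^{C_1n}\bigl(\Ex\, e^{-T^2\|\ip X\theta\|^2}\bigr)^m\le e^{O(n)}T^{-m}.
\]
This settles case (a), because $T^3\le8^n$. In case (b) condition on $M$. Its kernel has
dimension $n-m$, so it has at most $(2p/T)^{n-m}$ elements $a$ with $a/p$ in the cube.
Each nonzero one is orthogonal to the uniform vectors with probability $p^{m+3-n}$. We
gain the factor $p^3(2/T)^{n-m}$, and $p^3\le8^n$. This proves \eqref{eq:transfer}.

\emph{Step 3: two sets that are avoided.}
Call $\theta$ \emph{minor} if $|\theta|_J\ge\log n$, and put $L=\lceil n^{1/4}\rceil$.
\begin{itemize}
\item Let $\mathcal A_1(T)$ consist of the $T$-regular $\theta$ such that $t\theta$ is
minor for $0<t<T$ and $|R_T(\theta)-1|>\tau$. Take $S=n^{A+2}$. When we move from such a
$\theta$ to another point of its cube, each $|t\theta|_J$ with $t\le T$ changes by at
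most $2$. By \eqref{eq:fejer} and \eqref{eq:regular}, $R_T$ changes by $O(n/S)$. So
Lemma~\ref{lem:volume} gives $\sigma\le n^{-(A+3)n}$, and the bound in
\eqref{eq:transfer} is $e^{O(n)}n^{-n}$.

\item For $T\ge L$, let $\mathcal A_2(T)$ consist of the $T$-regular $\theta$ such that
$|\theta|_J\le L\log n$ and $T\theta$ is not minor. (Here $T$ plays the role of the least
common denominator of \cite{RV}.) Take $S=\lceil\sqrt n\rceil$ and
$\xi=2n^{-1/2}\log n$. On the relevant cubes we have $|\theta|_J\le L\xi\sqrt n$ and
$|T\theta|_J\le\xi\sqrt n$. Hence
\[
\sigma\le e^{2n}\Bigl(\int_\T e^{-\|y\|^2/(L\xi)^2}\,e^{-\|Ty\|^2/\xi^2}\,dy\Bigr)^{|J|}.
\]
Cut $\T$ into $T$ equal arcs. On each arc the second factor has integral $O(\xi/T)$, and
the maxima of the first factor on the arcs add up to $O(1+TL\xi)$. So the integral is
$O(\xi/T+L\xi^2)=O(n^{-3/4}\log^2n)$. As $|J|\ge0.9n$, the bound in \eqref{eq:transfer}
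is at most $n^{-n/10}$.
\end{itemize}
Summing over $T\le T^*\le2^n$, we may assume that no point $a/p$ with $0\ne a\in V^\perp$
lies in any of these sets.

\emph{Step 4: choosing a multiple of the normal.}
Let $a\in V^\perp$ have at least $n^{0.9}/2$ nonzero entries in $J$, and let
$U=\{u\in\F_p: ua/p\text{ is not minor}\}$. If $U=\{0\}$, put $\theta=a/p$.

Otherwise we use the level set argument of Hal\'asz \cite{Hal}. Every $u$ in the $L$-fold
sumset $U'=U+\dots+U$ has $|ua/p|_J\le L\log n$. The mean of $|ua/p|_J^2$ over $\F_p$ is at
least $n^{0.9}/27$, so $U'\ne\F_p$. By the Cauchy--Davenport theorem,
$p>|U'|\ge L(|U|-1)+1$. In particular $p>L$, so at most $(L-1)(|U|-1)+1$ elements $u$ have
$tu\in U$ for some $0<t<L$. Take any other $u\in U'$ and put $\theta=ua/p$. Then
$|\theta|_J\le L\log n$, and $t\theta$ is minor for $0<t<L$.

In both cases we show by induction on $T\le T^*$ that $t\theta$ is minor for $0<t<T$ and
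that $|R_t(\theta)-1|\le\tau$ for $t\le T$. This is trivial for $T=1$. Suppose it holds for
some $T<T^*$. Then $T\theta$ is minor: in the first case because $T<p$, and in the second
because $T<L$ or $\theta\notin\mathcal A_2(T)$. By \eqref{eq:fejer},
$R_{T+1}(\theta)\le3$, so $\theta$ is $(T+1)$-regular. Since
$\theta\notin\mathcal A_1(T+1)$, we get $|R_{T+1}(\theta)-1|\le\tau$.

Thus $|R_{T^*}(\theta)-1|\le\tau$, and $a^\perp$ is tame by \eqref{eq:atom}.
\end{proof}

\section{The Szemer\'edi--Trotter theorem}\label{sec:ST}

\begin{theorem}[Lewko {\cite[Theorem 1]{Lew}}; see also \cite{MX}]\label{th:ST}
In the affine plane over a field of characteristic $p>0$, any $N$ points and $L$ lines
have at most $3(NL)^{2/3}+N+L+2NL/p$ incidences.
\end{theorem}

The same bound holds in the projective plane over $\F_p$, since over $\F_{p^3}$ some line
misses all its points.

\begin{corollary}\label{cor:triples}
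Consider $N$ points in the projective plane over $\F_p$, with at most $t_0$ on any line,
where $2\le t_0\le\sqrt N$. Put $\lambda=N/p$.
\begin{itemize}
\item[\rm(a)] For $t\ge2+4\lambda$, there are $O(N^2/t^3)$ lines with at least $t$ of the
points.
\item[\rm(b)] There are $\lambda N^2+O(N^2\log t_0)$ ordered collinear triples of distinct
points.
\end{itemize}
\end{corollary}

\begin{proof}
If there are $L$ lines as in (a), then $tL/2\le3(NL)^{2/3}+N$. So $L=O(N^2/t^3+N/t)$, and
we may assume $t\le\sqrt N$. This gives (a).

Let $t_\ell$ be the number of points on the line $\ell$, and call $\ell$ rich if
$t_\ell\ge2+4\lambda$. By (a) and dyadic summation, the rich lines satisfy
$\sum t_\ell^3=O(N^2\log t_0)$. Summing over all $p^2+p+1$ lines, we have
$\sum t_\ell=N(p+1)$ and $\sum t_\ell(t_\ell-1)=N(N-1)$. So (b) amounts to
\[
\sum_\ell t_\ell(t_\ell-1)(t_\ell-\lambda)=O(N^2\log t_0).
\]
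If $\lambda\le1$, the lines that are not rich contribute at most $6N^2$ in modulus, and we
are done. If $\lambda>1$, write
\[
t(t-1)(t-\lambda)=(t+\lambda-1)(t-\lambda)^2+\lambda(\lambda-1)(t-\lambda).
\]
The identities above give $\sum(t_\ell-\lambda)=-\lambda$ and
$\sum(t_\ell-\lambda)^2=Np-\lambda N+\lambda^2\le Np$. Hence the first term contributes
$O(\lambda Np)=O(N^2)$ on the lines that are not rich, and $O(N^2\log t_0)$ on the rich
ones. The second term contributes $O(\lambda^3)$. This is $O(N^2)$, because the mean of
$t_\ell$ is at least $\lambda/2$, so that $\lambda\le2t_0$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:proof}

For fixed $d$ and all sufficiently large primes $p$, a family of $0/1$-vectors has the same
rank over $\F_p$ as over $\Q$. As our constants do not depend on $p$, we may assume that $p$
is finite.

Let $X_1,\dots,X_n$ be random sign vectors in $\F_p^n$. Let $V_m$ be the span of the first
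$m$ of them, and $f(m)=\Prob{\dim V_m=m}$. A \emph{pair} is a set $\{x,-x\}$ of sign vectors.
There are $N=2^d$ pairs, and we put $\eps=1/N$. Change the signs of the coordinates so that
$X_1=(1,\dots,1)$. The linear map $x\mapsto((x_n-x_i)/2)_{i\le d}$ has kernel $V_1$, and it
maps the sign vectors with $x_n=1$ bijectively onto $\{0,1\}^d$. So $v(G)$ is distributed as
the number $w$ of pairs in $V_{n-1}$, given that $V_{n-1}$ is a hyperplane, and
\begin{equation}\label{eq:identity}
1-P_p(d)=f(n),\qquad 1-\eps E_p(d)=\frac{f(n)}{f(n-1)}.
\end{equation}

Let $\Phi_n(m)$ be the probability that $m$ random sign vectors and $n-m$ uniform vectors
form a basis of $\F_p^n$. Thus $\Phi_n(m)=f(m)\prod_{i=1}^{n-m}(1-p^{-i})$. We shall use the
known rough estimate
\begin{equation}\label{eq:maples}
\Phi_n(m)=\eta_p+O(e^{-cn}).
\end{equation}
By \cite[Theorem~1.4]{Eb} it holds, with absolute constants, for the nonsingularity
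probability of any $n\times n$ matrix over $\F_p$ whose entries are independent and take no
value with probability above $\frac12$. Put
\[
\Phi^*(m)=\eta_p\Bigl(1-\binom m2\eps-n(n-1)2^{-m}p^{m-n}\Bigr).
\]
With $A$ and $C$ as in Proposition~\ref{prop:tame}, we will show that
\begin{alignat}{2}
\Phi_n(m)&=\Phi^*(m)+O(n^{5-A}\eps)&\qquad&\text{if }p\le2^nn^{-C},\ m\le n,\label{eq:small}\\
\Phi_n(m)&=\Phi^*(m)+O(0.38^n)&&\text{if }p>2^nn^{-C},\ m\le n-1,\label{eq:large1}\\
\Phi_n(n)&=\Phi^*(n)+O(\eps\log n)&&\text{if }p>2^nn^{-C}.\label{eq:large2}
\end{alignat}
These estimates imply Theorem~\ref{th1}, since $A$ is arbitrary. Indeed,
$\Phi^*(n)=\eta_p(1-d(d+1)\eps)$, which gives $P_p(d)$. For $E_p(d)$ use
$1-\eps E_p(d)=(1-\frac1p)\Phi_n(n)/\Phi_n(n-1)$, the bound $\eta_p>\frac12$, and
\[
\frac{\Phi^*(n)}{\Phi^*(n-1)}
=1-\eps\left(d+\Bigl(1-\frac2p\Bigr)\binom{d+1}2\right)+O(n^4\eps^2).
\]

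\subsection*{Small primes: proof of \eqref{eq:small}}

Let $\delta=\mu-\nu$ and $0\le m\le n-3$. Let $V$ be spanned by $m$ random sign vectors and
$n-3-m$ uniform vectors. For signed measures on $\F_p^n$ define the symmetric trilinear form
\[
\mathcal T(\alpha_1,\alpha_2,\alpha_3)
=\sum_{x,y,z:\ V+\langle x,y,z\rangle=\F_p^n}\alpha_1(x)\alpha_2(y)\alpha_3(z).
\]
It vanishes unless $\dim V=n-3$. By multilinearity, the third forward difference of $\Phi_n$
is
\[
\Delta^3\Phi_n(m)=\Ex\,\mathcal T(\delta,\delta,\delta).
\]
As $|\mathcal T(\delta,\delta,\delta)|\le8$, exceptional $V$ contribute $O(0.38^n)$ by
Proposition~\ref{prop:tame}(b). A tame hyperplane has $|\delta(H)|\le\tau/p$, and in particular
it is not fat. Two cases with $\dim V=n-3$ remain.

\emph{Case 1: all hyperplanes $H\supset V$ are tame.}
These hyperplanes correspond to the lines $\ell$ of the projective plane of $\F_p^n/V$, which
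has $q=p^2+p+1$ points. The form $\mathcal T$ depends only on the measures induced on these
points; vectors in $V$ are ignored. Let $\pi$ be the uniform probability measure on the points,
and $e=\delta(V)$. Then $\delta$ induces $g-e\pi$, where $g$ has total mass zero. For any such
$g$,
\[
\sum_\ell g(\ell)=0,\qquad\sum_{\ell\ni x}g(\ell)=p\,g(x),\qquad
\sum_\ell g(\ell)^2=p\sum_xg(x)^2 .
\]
We have $g(\ell)=\delta(H)-p^2e/q$, so $p^2e/q$ is the mean of the numbers $\delta(H)$. With
$\Sigma=\sum_{H\supset V}\delta(H)^2$ it follows that
\[
e,\ g(\ell),\ g(x)=O(\tau/p),\qquad e^2\le\Sigma/p,\qquad\sum_\ell g(\ell)^2\le\Sigma .
\]
The indicator that three points are not collinear equals
$1-\sum_\ell\mathbf 1_{x,y,z\in\ell}+p\,\mathbf 1_{x=y=z}$. Therefore
\[
\mathcal T(g,g,g)=-\sum_\ell g(\ell)^3+p\sum_xg(x)^3 .
\]
Since $\mathcal T(\alpha_1,\alpha_2,\pi)=\frac{p^2}q\sum_{x\ne y}\alpha_1(x)\alpha_2(y)$, we also
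have $\mathcal T(g,g,\pi)=-\frac{p^2}q\sum_xg(x)^2$ and $\mathcal T(g,\pi,\pi)=0$. Expanding the
cube gives $\mathcal T(\delta,\delta,\delta)=O(\tau\Sigma/p)$.

A given tame hyperplane contains $V$ with probability at most $(1+\tau)^np^{3-n}\le3p^{3-n}$. For
uniform $a\in\F_p^n$, the events $\ip xa=0$ belonging to different pairs are pairwise independent.
So $\mu(a^\perp)$ has mean $\frac1p$ and variance $\frac\eps p(1-\frac1p)$, and the sum of
$\delta(H)^2$ over all hyperplanes of $\F_p^n$ is at most $\eps p^{n-2}$. Hence the expectation of
$\Sigma$, restricted to Case~1, is at most $3p\eps$. This case contributes $O(\tau\eps)$.

\emph{Case 2: one hyperplane $H_0\supset V$ is fat and the others are tame.}
Let $\nu_0$ be the uniform probability measure on $H_0$, and put
\[
\beta=\frac12-\frac1p,\qquad\delta_1=\frac{\beta}{1-1/p}\,(\nu_0-\nu),\qquad
\delta_2=\delta-\delta_1 .
\]
Then $\delta_1(H_0)=\delta(H_0)$, and $\delta_1(H)=0$ for all other hyperplanes. So $\delta_2$ has
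total mass zero, and $|\delta_2(H)|\le\tau/p$ for every $H\supset V$. For fixed $x,y$, the sum of
$\delta_2(z)$ in the definition of $\mathcal T$ is either $0$ or $-\delta_2(H)$ with
$H=V+\langle x,y\rangle$. Thus
$\mathcal T(\delta,\delta,\delta)=\mathcal T(\delta_1,\delta_1,\delta_1)+O(\tau)$.
On $i$ copies of $\nu_0$ and $3-i$ copies of $\nu$, the form $\mathcal T$ takes the value
$(1-p^{-1})(1-p^{-2})(1-p^{i-3})$. It follows that
\[
\mathcal T(\delta_1,\delta_1,\delta_1)=-\beta^3(1-p^{-1})(1-p^{-2}).
\]
If we condition the vectors to lie in $H_0=\{x_i=\pm x_j\}$ and delete the $j$-th coordinate, we
obtain the same model in dimension $n-1$. Therefore
\[
\Prob{V\subset H_0,\ \dim V=n-3}
=2^{-m}p^{m+3-n}\,\frac{\Phi_{n-1}(m)}{(1-p^{-1})(1-p^{-2})}=O(\eps).
\]

Sum over the $n(n-1)$ choices of $H_0$; the exceptional $V$ included in this sum cost
$O(n^20.38^n)$. With \eqref{eq:maples}, the two cases give
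\[
\Delta^3\Phi_n(m)=-\eta_p\,n(n-1)2^{-m}p^{m+3-n}\beta^3+O(\tau n^2\eps)
=\Delta^3\Phi^*(m)+O(\tau n^2\eps).
\]
Since $f(0)=f(1)=1$ and $f(2)=1-\eps$, we have $\Phi_n(m)=\Phi^*(m)+O(n^23^{-n})$ for $m=0,1,2$.
Summing three times proves \eqref{eq:small}.

\subsection*{Large primes: proof of \eqref{eq:large1} and \eqref{eq:large2}}

Now $p>2^nn^{-C}$. A tame hyperplane, in dimension $n$ or $n-1$, contains at most $t_0=2n^C$ pairs.
The quantities $p^{-2}$ and $n^2\eps/p$ are $O(0.38^n)$.

Let $\mathcal N$ be the event that $X_1,\dots,X_{n-1}$ satisfy a nontrivial linear relation that is
not a multiple of a relation $X_i=\pm X_j$. Then the $n$ columns of the matrix with these rows lie in
a hyperplane of $\F_p^{n-1}$ that is not fat. Apply Proposition~\ref{prop:tame}(a), in dimension
$n-1$, to the first $n-4$ columns. Outside an event of probability $O(0.38^n)$, that hyperplane is
tame. In that case some $n-2$ columns span a space with at most $t_0$ pairs, and this space contains
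the other two columns. This has probability $O(n^2t_0^24^{-n})$. Hence
\begin{equation}\label{eq:N}
\Prob{\mathcal N}=O(0.38^n).
\end{equation}
Two different coincidences $X_i=\pm X_j$ occur with probability $O(n^44^{-n})$. So
\begin{equation}\label{eq:fm}
f(m)=1-\binom m2\eps+O(0.38^n)\qquad(m\le n-1),
\end{equation}
which proves \eqref{eq:large1}.

Next, $f(n-1)-f(n)$ is the probability that $V_{n-1}$ is a hyperplane containing $X_n$. By
\eqref{eq:maples}, the fat hyperplanes contribute
$n(n-1)2^{-n}\Phi_{n-1}(n-1)=\binom n2\eps+o(\eps)$. Let $\mathcal H$ be the event that $V_{n-1}$ is a
tame hyperplane. By Proposition~\ref{prop:tame}(a),
\begin{equation}\label{eq:last}
f(n-1)-f(n)=\eps\left(\binom n2+\Ex[w\mathbf 1_{\mathcal H}]+o(1)\right).
\end{equation}
Since $w\le t_0$ on $\mathcal H$, we can ignore any event of exponentially small probability when we
compute this expectation.

Put $V=V_{n-3}$. Call a pair $\pm x$ \emph{simple} if $V+\langle x\rangle$ has dimension $n-2$ and
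contains exactly $n-2$ pairs. If $V_{n-2}$ has dimension $n-2$ and contains a pair other than
$\pm X_1,\dots,\pm X_{n-2}$, then $X_{n-1}$ falls into that pair with probability $\eps$, and
$\mathcal N$ occurs. So by \eqref{eq:N} and \eqref{eq:fm}, the pair $\pm X_{n-2}$ fails to be simple
with probability $O(0.76^n)$. Call $V$ \emph{good} if at most $0.9^nN$ pairs are not simple and all
hyperplanes containing $V$ are tame. The space $V$ lies in a fat hyperplane with probability
$O(n^2\eps)$. By Markov's inequality and Proposition~\ref{prop:tame}(a), $V$ is thus good with
probability $1-O(0.9^n)$.

Fix a good $V$. It has dimension $n-3$ and contains exactly $n-3$ pairs. The simple pairs define
distinct points in the projective plane of $\F_p^n/V$. They form a set $\mathcal P$ of
$N(1-O(0.9^n))$ points, with at most $t_0$ on a line. Let $Q$ be the number of ordered triples
$(x,y,z)$ of distinct pairs outside $V$ such that $V+\langle x,y\rangle$ is a hyperplane containing
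$z$. Then
\[
\Ex[w\mathbf 1_{\mathcal H}\mid V]=n-1+Q/N^2+o(1).
\]
At most $2t_00.9^nN^2$ of these triples have $x$ or $y$ not simple. At most $t_00.9^nN^2$ have $x$
simple and $z$ not simple, because then $x$ and $z$ determine the hyperplane. The remaining ones are
the collinear triples of $\mathcal P$. By Corollary~\ref{cor:triples}(b), and since $N/p\le n^C$, we
get $Q/N^2=N/p+O(\log n)$. Now \eqref{eq:fm} and \eqref{eq:last} give
\begin{align*}
f(n)&=1-\frac1p-\eps\left(\binom{n-1}2+\binom n2+n-1+O(\log n)\right)\\
&=1-\frac1p-n(n-1)\eps+O(\eps\log n).
\end{align*}
This is \eqref{eq:large2}, and Theorem~\ref{th1} is proved.

For Theorem~\ref{th2} let $p\ge N$; we may assume $t\ge4$. The counts above show that, outside an
event of probability $O(t_00.9^n)$, the space $V$ is good, $V_{n-1}$ is a hyperplane, and all its
pairs outside $V$ are simple. Then $w=d-2+t_\ell$, where $t_\ell$ is the number of points of
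$\mathcal P$ on the line $\ell$ defined by $X_{n-2}$ and $X_{n-1}$. Given $V$, a line $\ell$ arises in
this way with probability at most $t_\ell^2/N^2$. By Corollary~\ref{cor:triples}(a) and dyadic
summation, the lines with $t_\ell\ge t+2$ have total probability $O(1/t)$. Dividing by
$f(n-1)=1-o(1)$ proves Theorem~\ref{th2}. \hfill$\Box$

\section{Subspaces of higher codimension}\label{sec:end}

The logarithm enters only through \eqref{eq:large2}, so it disappears in higher codimension. Let
$E_p(d,k)$ be the mean number of $0/1$-vectors in the span of a random linearly independent set of
$d-k$ of them. As in \eqref{eq:identity},
\[
1-\eps E_p(d,k)=(1-p^{-k})\,\frac{\Phi_n(n-k+1)}{\Phi_n(n-k)}.
\]
By \eqref{eq:small} and \eqref{eq:large1}, for $2\le k\le d$, every $A$, and all $3\le p\le\infty$,
\[
E_p(d,k)=\frac{2^d}{p^k}+\Bigl(1-\frac1{p^k}\Bigr)
\left(d-k+1+\Bigl(1-\frac2p\Bigr)\Bigl(\frac2p\Bigr)^{k-1}\binom{d+1}2\right)+O_A(d^{-A}).
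\]
The logarithm also disappears from the relation between the two quantities of Voigt and Ziegler. By
\eqref{eq:identity}, \eqref{eq:fm} and Theorem~\ref{th1},
\[
P_p(d)=2^{-d}\left(E_p(d)+\binom d2\right)+O(0.38^d)\qquad(2^d\le p\le\infty).
\]
To remove it from Theorem~\ref{th1}, one would have to count the collinear triples of the projected
cube $\mathcal P$ with an average error $o(N^2)$. A bound on the number of points per line cannot
achieve this alone, since $N$ points of a smooth cubic curve can have about $N^2$ ordered collinear
triples.

\end{document}
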